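# Sharp Thresholds for the Uniqueness of Fréchet Means in High Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

A sample in a normed space can have many Fréchet means, and for polytope norms this has positive probability at every sample size $n\ge2$. Talbut, McCormack and Monod found the sample size at which a unique mean becomes possible, and asked how many samples make it likely. We answer this question for Gaussian data in each of their three examples, as the dimension $k$ grows. The $\ell_\infty$ and tropical norms have sharp phase transitions at $k\log k$ and $\frac12k\log k$ samples, and we find the growth rate of the dimension of the mean set below the transition. For the $\ell_1$ norm, odd samples have a unique mean with high probability, while even samples have a sharp transition at $(\pi k/(\pi-2))^{1/3}$. We also treat an arbitrary norm, in the model for which the Fréchet mean is the maximum likelihood estimator. There $O(k^2\log k)$ samples always suffice, and the slowest possible exponential decay of the probability of non-uniqueness is $(1-1/k)^n$.

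**Keywords:** Fréchet means, polytope norm, tropical geometry, uniqueness, phase transition, zonotope.

## 1 Introduction

Polytope norms are a natural way to compare data with combinatorial structure. The tropical norm is used for phylogenetic trees, the $\ell_1$ norm for sparse models, and the $\ell_\infty$ norm in topological data analysis. The number of coordinates in such problems is often large compared with the number of observations. The usual average in these geometries is the Fréchet mean (Fréchet, 1948).

**Definition 1.1.** The *Fréchet function* and the *Fréchet mean set* of points $X_1,\dots,X_n$ in a finite-dimensional normed space are
$$f(\theta)=\sum_{i\le n}\|X_i-\theta\|^2,\qquad \mathcal M=\operatorname{argmin}f .$$
We call the elements of $\mathcal M$ *means*.

Means are unique in spaces of non-positive curvature (Sturm, 2003), but for a polytope norm $\mathcal M$ may be a polytope of high dimension. Ferry et al. (2025) describe this polytope for the tropical norm and leave open how to predict its dimension. For the related Fermat–Weber problem, Lin and Yoshida (2018) study uniqueness under the tropical metric, and Comăneci and Joswig (2022) bound the dimension of the solution set under an asymmetric tropical distance.

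The closest work is that of Talbut, McCormack and Monod (2026), which we cite as [TMM]. They show that in fixed dimension the probability of uniqueness tends to one, without a rate in terms of the dimension. They also compute the first sample size at which this probability is positive. Their simulations show that it can stay very small far beyond that point, and that for the $\ell_1$ norm it oscillates with the parity of $n$. They ask how many samples give uniqueness with a prescribed probability. The analogous question for the existence of the logistic maximum likelihood estimator is answered by a phase transition (Candès and Sur, 2020).

In this paper we locate the phase transition for each of the three norms in [TMM], with standard Gaussian data. The leading constants are exact, and they do not depend on the prescribed probability.

| Norm | Uniqueness is possible from [TMM] | Uniqueness is likely from |
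|---|---|---|
| $\ell_\infty$ | $k$ | $k\log k$ |
| tropical | about $k/2$ | $\frac12k\log k$ |
| $\ell_1$, odd $n$ | $3$ | $3$ |
| $\ell_1$, even $n$ | $4$ | $(\pi k/(\pi-2))^{1/3}$ |

Section 2 collects background. In Section 3 we treat the $\ell_\infty$ and tropical norms (Theorem 3.1). Their thresholds are those of the coupon collector and of connectivity in a random graph (Erdős and Rényi, 1959). The difficulty is that the coupons and edges are determined at the mean, which depends on the whole sample. We also show that fixing one tropical coordinate at zero, as in the simulations of [TMM], makes the required sample size exponential (Proposition 3.8).

In Section 4 we treat the $\ell_1$ norm (Theorem 4.1), where the transition occurs when a random vector leaves a random zonotope. In Section 5 we prove a bound for every norm, with the optimal exponential rate and no dependence on the number of facets (Theorem 5.1).

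**Notation.** We regard the sample as a matrix $X$ with rows $X_i$ and columns $X_{\cdot j}$. In Sections 3 and 4 its entries are independent standard Gaussians and $n=n(k)\ge2$. An event holds *with high probability* (w.h.p.) if its probability tends to one as $k\to\infty$. We write $\Phi$ for the Gaussian distribution function, $\bar\Phi=1-\Phi$, $|\cdot|$ for the Euclidean norm, and $\operatorname{avg}$ for an average over $i\le n$. Positive constants $c,C$ may change from line to line.

## 2 Fréchet Means on Normed Spaces

In this section, we record the structure of the mean set and three standard estimates.

**Lemma 2.1.** *The distances $d_i=\|X_i-\theta\|$ are the same for all means $\theta$, and $\mathcal M$ is the intersection of the balls with centres $X_i$ and radii $d_i$. Every mean satisfies $\|\theta\|\le2(f(0)/n)^{1/2}$.*

*Proof.* The first sentence is proved in [TMM, Section 3]. For the second, the triangle inequality gives $\sqrt n\|\theta\|\le f(\theta)^{1/2}+f(0)^{1/2}\le2f(0)^{1/2}$. ∎

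**(T1)** An $m$-dimensional subspace of $\mathbb R^n$ contains at most $2^m$ points of $\{\pm1\}^n$ (Odlyzko, 1988).

**(T2)** A standard Gaussian vector $G$ satisfies $\mathbb P(G+h\in A)\le e^{|h|^2/2}\,\mathbb P(G\in A)^{1/2}$. This is the Cauchy–Schwarz inequality applied to the likelihood ratio.

**(T3)** Consider a sum of independent log-concave variables, each of variance at most one, with total variance $\sigma^2$. Its law is within $C/\sigma$ in total variation of the Gaussian law with the same mean and variance.

The last statement follows from Theorem 1.1 of Bobkov, Chistyakov and Götze (2014). That theorem bounds the distance by a multiple of the third Lyapunov ratio, provided the summands have bounded relative entropy from their Gaussian approximations. For log-concave variables, these entropies and the standardised third moments are bounded by absolute constants.

## 3 Thresholds for the $\ell_\infty$ and Tropical Norms

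In this section, we treat the two norms together. For $S\subseteq[k]$, let $\operatorname{ran}_S(x)=\max_{j\in S}x_j-\min_{j\in S}x_j$. The tropical norm is $\operatorname{ran}_{[k]}$ on $\mathbb R^k/\mathbb R\mathbf 1$. We set $\gamma=1$ for the $\ell_\infty$ norm and $\gamma=2$ for the tropical norm.

**Theorem 3.1.** *Fix $\varepsilon>0$ and $\alpha\in(0,1)$, and let $n_*=\gamma^{-1}k\log k$.*

1. *If $n\le(1-\varepsilon)n_*$, then w.h.p. the mean is not unique.*
2. *If $n\ge(1+\varepsilon)n_*$, then w.h.p. the mean is unique.*
3. *If $n/n_*\to\alpha$, then $\log(\dim\mathcal M)/\log k\to1-\alpha$ in probability.*

For $n<k/4$ the mean is almost surely not unique, by the thresholds in [TMM, Section 6.2]. We therefore assume $n\ge k/4$.

### 3.1 Windows

For the $\ell_\infty$ norm, put $M_i^\pm(\theta)=\|X_i-\theta\|_\infty$. For the tropical norm, represent $\theta$ by the vector with coordinate sum zero and put $M_i^\pm(\theta)=\max_j\pm(X_{ij}-\theta_j)$. We call $[-M_i^-,M_i^+]$ the *window* of row $i$. It contains every $X_{ij}-\theta_j$, and its length is $(2/\gamma)\|X_i-\theta\|$.

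Let $N=2k/\gamma$, and define $b\sim\sqrt{2\log k}$ by $\bar\Phi(b)=1/N$. For each fixed $\theta$,
$$\mathbb P(M_i^\pm(\theta)\le x)\le\mathbb P(M_i^\pm(0)\le x)\le e^{-N\bar\Phi(x)}.\tag{3.1}$$
For the $\ell_\infty$ norm, the first inequality holds because a centred interval has the largest Gaussian measure among its translates. For the tropical norm it follows from the concavity of $\log\Phi$.

Put $\xi_i^\pm(\theta)=b(M_i^\pm(\theta)-b)$ and $\xi=\xi_1^+(0)$. We use the standard estimates
$$N\bar\Phi(b+x/b)\to e^{-x},\qquad N\bar\Phi(b+y)\le e^{-by},\qquad N\bar\Phi(b-y)\ge e^{by/2},$$
the second for $y\ge0$ and the third for $0\le y\le b$. Together with $\mathbb P(M_1^+(0)\le-y)\le2^{-k}e^{-ky^2/2}$, they show that $e^{-\xi}$ converges in law to a standard exponential variable. They also show that $\mathbb Ee^{\xi/2}$ and $\mathbb Ee^{-a\xi}$ stay bounded for each fixed $a>0$.

Expanding the squared window lengths gives
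$$\frac{4f(\theta)}{\gamma^2n}=4b^2+4\operatorname{avg}(\xi_i^++\xi_i^-)+b^{-2}\operatorname{avg}(\xi_i^++\xi_i^-)^2.\tag{3.2}$$
At $\theta=0$ this equals $4b^2+8\mathbb E\xi+o_P(1)$. Hence, uniformly over all means,
$$\operatorname{avg}\big(\xi_i^+(\theta)+\xi_i^-(\theta)\big)\le2\mathbb E\xi+o_P(1).\tag{3.3}$$

By Lemma 2.1, w.h.p. all means satisfy $\|\theta\|_\infty\le5b$. We fix a $b^{-2}$-net of this region in the $\ell_\infty$ norm, consisting of vectors with sum zero in the tropical case. It can be chosen with $\exp(O(k\log\log k))$ points. Passing to the nearest net point changes each $\xi_i^\pm$ by at most $1/b$.

**Lemma 3.2.** *Fix $\eta>0$. W.h.p. every mean satisfies $|\theta_j|\le\eta$ for all but at most $2k/\log k$ indices $j$.*

*Proof.* By symmetry, suppose that more than $k/\log k$ coordinates of a mean are below $-\eta$. These coordinates of the nearest net point are below $-5\eta/6$. For a fixed net point with this property,
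$$\mathbb P(M_i^+\le b+\eta/2)\le\Phi(b-\eta/3)^{k/\log k},\qquad\mathbb P(M_i^-\le b-\eta/4)\le\exp(-e^{\eta b/8}).$$
Both bounds are below $e^{-b^5}$ for large $k$. The probability that more than $n/b^2$ rows satisfy one of the two inequalities is at most $2^n(2e^{-b^5})^{n/b^2}$, which allows a union bound over the net.

The average window length at the mean is therefore at least $(1-b^{-2})(2b+\eta/4)-2b^{-2}$. This contradicts (3.3). ∎

We now measure how easily a new column fits into the windows. Let $Z\in\mathbb R^n$ be an independent standard Gaussian vector. For $I\subseteq[n]$, define
$$p(\theta)=\mathbb P_Z\big(-M_i^-<Z_i<M_i^+\text{ for all }i\big),$$
$$q(\theta,I)=\mathbb P_Z\big(\exists t\in\mathbb R:\ -M_i^-\le Z_i-t\le M_i^+\text{ for all }i\in I\big).$$

**Lemma 3.3.** *Suppose $n=O(k\log k)$ and fix $\eta>0$. W.h.p. every mean satisfies $p(\theta)\ge k^{-\eta}e^{-\gamma n/k}$.*

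*Proof.* For fixed $L$, w.h.p. every row has a positive proportion of entries above $L$ and a positive proportion below $-L$. By Lemma 3.2, $\min_iM_i^\pm(\theta)\to\infty$ in probability, uniformly over means. Writing $W_i^\pm=N\bar\Phi(M_i^\pm)$, we get
$$-\log p(\theta)\le(1+o_P(1))\,N^{-1}\sum_i(W_i^++W_i^-).$$
At a fixed net point, (3.1) gives $\mathbb P(W_i^\pm>w)\le e^{-w}$. For fixed $\tau\in(0,1)$, Chernoff's bound then gives
$$\mathbb P\Big(\sum_iW_i^\pm>\frac n{1-\tau}+\tau k\log k\Big)\le e^{-\tau^2k\log k},$$
and we take a union bound over the net.

The Gaussian hazard rate is at most $2b+1$ on $(-\infty,2b]$, and $N\bar\Phi(2b-1)\to0$. So moving from a net point to $\theta$ replaces $W_i^\pm$ by at most $(1+o(1))W_i^\pm+o(1)$. Since $2/N=\gamma/k$, the result follows on taking $\tau$ small. ∎

**Lemma 3.4.** *Suppose $n\ge ck\log k$. Then $\min f\ge f(0)-o_P(n)$. For each $\eta>0$ there is $\beta>0$ such that, w.h.p.,*
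$$q(\theta,I)\le q_\eta:=e^{-(\gamma-\eta)n/k}\quad\text{for all means }\theta\text{ and all }I\text{ with }|I|\ge(1-\beta)n.\tag{3.4}$$

*Proof.* Let $w$ be a fixed non-decreasing Lipschitz function. By (3.1), Bernstein's inequality and a union bound over the net,
$$\operatorname{avg}w(\xi_i^\pm(\theta))\ge\mathbb Ew(\xi)-o_P(1)\tag{3.5}$$
uniformly over means. Taking $w(x)=x$ and using (3.2) proves the first claim. Combined with (3.3), it also gives $\operatorname{avg}\xi_i^\pm=\mathbb E\xi+o_P(1)$ for each sign.

Next apply (3.5) to the non-decreasing function $w(x)=Lx+\min(e^{-x},L)$. The linear terms cancel, leaving
$$\operatorname{avg}\min(e^{-\xi_i^\pm},L)\ge1-e^{-L}-o_P(1).$$
By monotonicity and locally uniform convergence, $N\bar\Phi(b+(x+u)/b)\ge e^{-u}\min(e^{-x},L)-o(1)$ uniformly in $x\in\mathbb R$ and $|u|\le1$. Given $\delta>0$, choose $L$ large and $\beta=L^{-2}$. Then w.h.p.
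$$\sum_{i\in I}\bar\Phi(M_i^\pm+u/b)\ge(1-\delta)e^{-u}n/N\qquad(|u|\le1,\ |I|\ge(1-\beta)n).$$

Divide $[-1,1]$ into finitely many intervals $[u,u']$ of length at most $\delta$. If a translation $t$ with $bt\in[u,u']$ fits $Z$ into the windows, then
$$-M_i^-+u/b\le Z_i\le M_i^++u'/b\qquad(i\in I).$$
This has probability at most $\exp(-(1-\delta)(e^u+e^{-u'})n/N)$, and $e^u+e^{-u'}\ge2e^{-\delta}$.

If $bt\ge1$, the lower constraints alone have probability at most $\exp(-(1-\delta)en/N)$. The case $bt\le-1$ is symmetric. Since $n/k\to\infty$, summing these bounds proves (3.4) for small $\delta$. ∎

### 3.2 Non-uniqueness below the threshold

Call column $j$ *free* if, at some mean, $X_{ij}-\theta_j$ lies strictly inside the window of every row $i$.

**Lemma 3.5.** *There are at most $\dim\mathcal M$ free columns. Suppose that deleting column $j$ leaves a matrix $X'$, and that column $j$ lies strictly inside the windows of a mean of $X'$. Then column $j$ is free and $\dim\mathcal M(X)\le\dim\mathcal M(X')+1$.*

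*Proof.* If $j$ is free, then $e_j$ is parallel to $\mathcal M$. Since $\mathcal M$ lies on a sphere, not every column is free. These directions are therefore independent, also modulo $\mathbf 1$.

Adding a column cannot decrease any distance. Under the second hypothesis, extending the given mean by $\theta_j=0$ leaves all distances unchanged. The two Fréchet functions thus have the same minimum, and $j$ is free. Deleting coordinate $j$ maps $\mathcal M(X)$ into $\mathcal M(X')$ with fibres of dimension at most one. ∎

The next argument is a leave-one-out count, in the spirit of the sampling lemma of Gärtner and Welzl (2001).

**Proposition 3.6.** *If $n=O(k\log k)$, then for every fixed $\eta>0$ and every $D\ge0$,*
$$\mathbb P(\dim\mathcal M\le D)\le(D+1)k^{\eta-1}e^{\gamma n/k}+o(1).$$

*Proof.* Take a Gaussian matrix with $k+1$ columns. Let $A_j$ be the event that deleting column $j$ leaves a mean set of dimension at most $D$, and that column $j$ lies strictly inside the windows of its centroid. By Lemma 3.3,
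$$\mathbb P(A_j)\ge k^{-\eta}e^{-\gamma n/k}\big(\mathbb P(\dim\mathcal M\le D)-o(1)\big).$$
By Lemma 3.5, at most $D+1$ of these events occur together. Hence $(k+1)\mathbb P(A_1)\le D+1$. ∎

Taking $D=0$ proves part 1 of Theorem 3.1. Taking $D=k^{1-\alpha-2\eta}$ proves the lower bound in part 3.

### 3.3 The $\ell_\infty$ norm

By Lemma 2.1, $\mathcal M$ is a box, so its dimension equals the number of free columns.

Suppose column $j$ is free at a mean $\theta$. Near $\theta$, the distances do not involve column $j$. By convexity, the other coordinates of $\theta$ form a mean of the matrix with column $j$ deleted. The windows $[-d_i,d_i]$ therefore equal the windows of that matrix, which are independent of column $j$. It follows that
$$\mathbb P(\text{column }j\text{ is free and (3.4) holds})\le q_\eta.$$
The expectation of $\dim\mathcal M$, restricted to the event (3.4), is thus at most $ke^{-(1-\eta)n/k}$. Markov's inequality completes the proof of Theorem 3.1 for the $\ell_\infty$ norm. ∎

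### 3.4 The tropical norm

For the tropical norm, several coordinates can move together without any one of them being free. To control this we use the following estimate, proved in Appendix A.

**Lemma 3.7.** *Let $S\subset[k]$ have size $1\le s\le k/2$, let $K=[k]\setminus S$, and let $Z$ be standard Gaussian in $\mathbb R^k$. For every $\theta$,*
$$\mathbb E\exp\Big(\tfrac15\operatorname{ran}_S(Z)^2-\tfrac15\operatorname{ran}_K(Z-\theta)^2\Big)\le\rho_s:=C(s/k)^{6/5}.$$

*Proof of Theorem 3.1 for the tropical norm.* It remains to bound $\dim\mathcal M$ above when $n\ge ck\log k$.

Fix $\theta\in\operatorname{relint}\mathcal M$. Let $H_i$ be the set of columns attaining the maximum or minimum of $X_i-\theta$, and consider the hypergraph on $[k]$ with edges $H_i$. If $v$ is parallel to $\mathcal M$, then small moves along both $v$ and $-v$ preserve every $d_i$. This forces $v$ to be constant on each $H_i$, and so on each component.

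Let $K$ be a largest component. Put $S=[k]\setminus K$, $s=|S|$ and $T=\{i:H_i\subseteq S\}$. Then $\dim\mathcal M\le s$.

Near $\theta$, the function $f$ is the sum of the Fréchet functions of the blocks $T\times S$ and $T^c\times K$. By convexity, $\theta_S$ and $\theta_K$ are means of these blocks. The same splitting holds for any union of components. Moreover, $\theta_K$ is the only mean of its block, modulo constants. Indeed, moving slightly towards a second one would give a direction parallel to $\mathcal M$ that is not constant on $K$.

**Step 1: the largest component.** We show that w.h.p. $s\le\delta k$, for each fixed $\delta\in(0,1/3)$.

Otherwise some union of components $A$ has $\delta k\le|A|\le(1-\delta)k$. Comparing the mean of each block with zero gives
$$\min f\le\sum_i\max\{\operatorname{ran}_A(X_i),\operatorname{ran}_{A^c}(X_i)\}^2.\tag{3.6}$$
For fixed $A$, consider the following event for row $i$:

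- in $A$, some entry exceeds $b+1/b$ and none is below $-b$;
- in $A^c$, some entry is below $-b-1/b$ and none exceeds $b$.

By Poisson convergence it has probability at least $c_\delta>0$. On this event, the $i$th term of (3.6) is at most $(\|X_i\|-1/b)^2\le\|X_i\|^2-3$.

Chernoff's bound and a union bound over the $2^k$ sets $A$ show that w.h.p. the right side of (3.6) is at most $f(0)-c_\delta n$ for all such $A$. This contradicts Lemma 3.4.

**Step 2: fixed blocks.** Now fix deterministic sets $S,T$ with $1\le s\le\delta k$. Condition on the block $T^c\times K$, and let $\theta^*$ be the centroid of its mean set (zero if the block is empty). Define two events.

- $E_1$ is the event $\sum_{i\in T}\operatorname{ran}_K(X_i-\theta^*)^2\le\sum_{i\in T}\operatorname{ran}_S(X_i)^2$.
- $E_2$ is the event that the windows of the block at $\theta^*$ have $q\le q_\eta$, and that every column of $T^c\times S$ has a translate inside these windows.

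The first event uses the rows in $T$, and the second uses the block $T^c\times S$. They are therefore conditionally independent. Their conditional probabilities are at most $\rho_s^{|T|}$, by Lemma 3.7, and $q_\eta^s$, respectively.

Suppose these sets are the ones produced by the sample. Then $\theta^*=\theta_K$ modulo constants, and $E_1$ holds because
$$\sum_{i\in T}\operatorname{ran}_K(X_i-\theta)^2\le\sum_{i\in T}d_i^2\le\sum_{i\in T}\operatorname{ran}_S(X_i)^2.$$
If also $|T|\le\beta n$ and (3.4) holds, then $E_2$ holds. Here we use that $q$ is unchanged by a common translation of the windows.

**Step 3: summing over blocks.** Given $\eta$, take $\beta$ from Lemma 3.4. Choose $\delta$ so small that $\rho_s^\beta\le1/8$ and $\rho_s\le\eta s/k$ whenever $s\le\delta k$.

Using only $E_1$, the probability that $1\le s\le\delta k$ and $|T|>\beta n$ is at most $2^k2^n8^{-n}\to0$. Using both events for the remaining $T$, we obtain for any $s_0\ge1$
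$$\mathbb P(\dim\mathcal M\ge s_0)\le o(1)+\sum_{s_0\le s\le\delta k}\binom ksq_\eta^s(1+\rho_s)^n\le o(1)+\sum_{s\ge s_0}\Big(\frac{ek}s\,e^{-(2-2\eta)n/k}\Big)^s.$$
For part 2, take $s_0=1$ and $\eta$ small. For part 3, take $s_0=k^{1-\alpha+2\eta}$. In both cases the sum tends to zero. ∎

### 3.5 Tropical data with a fixed coordinate

The simulations in [TMM] use standard Gaussian vectors in $\mathbb R^k$ with the norm $\operatorname{ran}(0,x_1,\dots,x_k)$. This amounts to adding a column of zeros to $X$, which changes the threshold completely.

**Proposition 3.8.** *In this model, if $\varepsilon>0$ and $2\le n\le(2-\varepsilon)^k$, then w.h.p. the mean is not unique.*

*Proof.* As before we may assume $n\ge k/4$. Let $\theta$ be a tropical mean of the $k$ Gaussian columns, and suppose the conclusion of Lemma 3.2 holds.

If $M_i^+(\theta)\le0$, then all but $2k/\log k$ entries of row $i$ are at most $\eta$. This has probability at most $(\Phi(\eta)+o(1))^k$, and the same bound applies to $M_i^-$. Choose $\eta$ with $(2-\varepsilon)\Phi(\eta)<1$. Then w.h.p. zero lies strictly inside every window, so the zero column is free by Lemma 3.5. ∎

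## 4 The Threshold for the $\ell_1$ Norm

In this section, we show that the $\ell_1$ threshold depends on the parity of the sample size.

**Theorem 4.1.** *Fix $\varepsilon>0$ and let $n_*=(\pi k/(\pi-2))^{1/3}$. For the $\ell_1$ norm, the following hold w.h.p.*

1. *If $n$ is odd, the mean is unique.*
2. *If $n$ is even and $n\le(1-\varepsilon)n_*$, then $\dim\mathcal M=k-n+1$.*
3. *If $n$ is even and $n\ge(1+\varepsilon)n_*$, the mean is unique.*

By passing to subsequences, we may treat separately the ranges $k\ge n^{5/2}$ and $k<n^{5/2}$, and assume that $k/n^3\to\kappa\in[0,\infty]$.

### 4.1 Coordinatewise medians

Write $d(\theta)=(\|X_i-\theta\|_1)_{i\le n}$, and let $\bar d(\theta)$ be the average of its entries. Let $P$ be the orthogonal projection onto $H=\mathbf 1^\perp\subset\mathbb R^n$, so that
$$f(\theta)=n\bar d(\theta)^2+|Pd(\theta)|^2.\tag{4.1}$$
Let $\theta^0$ be the coordinatewise median, using the midpoint when $n$ is even. Define
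$$s_j(\theta)=\operatorname{sign}(X_{\cdot j}-\theta_j\mathbf 1),\qquad s_j=s_j(\theta^0)\in H,\qquad Y=Pd(\theta^0).$$

The vector $Y$ is a sum of $k$ independent column contributions $Y_j\in H$. Each has exchangeable coordinates and $\mathbb E|Y_j|^2\le Cn$, so it has mean zero and covariance at most $CP$. Separating $Y_j$ from the other terms gives
$$\mathbb E|Y|^2\le Cnk,\qquad\mathbb E\langle Y,s_j\rangle^2\le Cn(k+n).\tag{4.2}$$
The function $\bar d$ is minimised at $\theta^0$. Each column contributes to $\bar d(\theta^0)$ a term with bounded variance and with mean at least $\frac12\mathbb E|X_{11}-X_{21}|$. Hence w.h.p. $\bar d\ge c_1k$ everywhere, for some $c_1>0$.

**Lemma 4.2.** *If $k\ge n^{5/2}$, then w.h.p. each coordinate of each mean is a median of its column.*

*Proof.* By (4.1), a mean satisfies $|Pd(\theta)|\le|Y|$. Hence
$$\sum_i|d_i-\bar d|\le\sqrt n\,|Y|=O_P(n\sqrt k),$$
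which is w.h.p. smaller than $\bar d$.

Suppose $\theta_j$ exceeds every median of column $j$. The left derivative of $f$ in $\theta_j$ is then $2\sum_i\epsilon_id_i$, where $\epsilon_i=\pm1$ and $\sum_i\epsilon_i\ge1$. This is positive, a contradiction. The other side is symmetric. ∎

This proves part 1 when $k\ge n^{5/2}$. In that range the Fréchet mean of an odd sample is w.h.p. its coordinatewise median.

### 4.2 Even samples and a random zonotope

Let $n$ be even and $k\ge n^{5/2}$. Let $\ell_j$ be the gap between the two middle entries of column $j$. The $s_j$ are independent uniform sign vectors with sum zero, and they are independent of the gaps. Standard facts about order statistics give $\mathbb E\ell_j\ge c/n$ and $\mathbb E\ell_j^2\le C/n^2$, with $n\mathbb E\ell_j\to\sqrt{2\pi}$ as $n\to\infty$.

When $|t_j|\le\ell_j/2$ for all $j$, we have $d(\theta^0+t)=d(\theta^0)-\sum_jt_js_j$. Define the zonotope
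$$\mathcal Z=\sum_{j\le k}[-\ell_j/2,\ell_j/2]\,s_j\subset H,$$
and let $z$ be its nearest point to $Y$. By (4.1) and Lemma 4.2, w.h.p.
$$\mathcal M=\theta^0+\Big\{t:\ |t_j|\le\ell_j/2,\ \sum_jt_js_j=z\Big\}.\tag{4.3}$$
If $Y$ is in the interior of $\mathcal Z$ in $H$, this set has dimension $k-(n-1)$. We will show that it is typically a point when $Y$ is well outside $\mathcal Z$.

The first of our two lemmas replaces $Y$ by a Gaussian vector. Its proof is in Appendix A.

**Lemma 4.3.** *Suppose $n\to\infty$, and let $G$ be an independent standard Gaussian vector in $H$. There is a deterministic $\sigma$ with $\sigma^2\sim(1-2/\pi)k$ such that any property of $((s_j,\ell_j)_j,\sigma G)$ holding w.h.p. also holds w.h.p. for $((s_j,\ell_j)_j,Y)$.*

The second uses the decomposition underlying the Steiner formula; compare McCoy and Tropp (2014).

**Lemma 4.4.** *Let $Q\subset H$ be a polytope containing zero, and let $r(y)$ be $y$ minus its nearest point in $Q$. Let $s$ be a uniform sign vector in $H$, independent of $G$. For $x>0$,*
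$$\mathbb P\big(\langle s,r(G)\rangle=0,\ |r(G)|^2\ge x\big)\le e^{-x/5}+n2^{-x/4}.$$

*Proof.* Partition $H$ into the cells $\operatorname{relint}F+N_F$, where $F$ is a face of $Q$ and $N_F$ is its normal cone. The map $y\mapsto y-r(y)/2$ sends each cell injectively into itself, with Jacobian $2^{-\operatorname{codim}F}$. Since $0\in Q$, it decreases $|y|^2$ by at least $\frac34|r(y)|^2$. Changing variables, the face $F$ belonging to $G$ satisfies
$$\mathbb P\big(|r(G)|^2\ge x,\ \operatorname{codim}F\le x/4\big)\le2^{x/4}e^{-3x/8}\le e^{-x/5}.$$

Almost surely, every sign vector in $H$ orthogonal to $r(G)$ is parallel to $F$, since the exceptions form a null subset of each cell. By (T1), the chance that $s$ is parallel to $F$ is at most
$$2^{\dim F}\Big/\binom n{n/2}\le n2^{-\operatorname{codim}F}.\qquad∎$$

*Proof of parts 2 and 3 when $k\ge n^{5/2}$.* The support function of $\mathcal Z$ is $h(u)=\frac12\sum_j\ell_j|\langle s_j,u\rangle|$. Put $\nu(u)=\mathbb E|\langle s_1,u\rangle|$, a permutation-invariant norm on $H$.

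We first check that $\nu(u)\ge|u|/2$. Generate $s_1$ by choosing a uniform perfect matching and giving opposite random signs to each pair. The sum $V$ of $(u_i-u_{i'})^2$ over the pairs satisfies $V\le2|u|^2$ and $\mathbb EV\ge|u|^2$. Khintchine's inequality with the constant of Szarek (1976) gives $\nu(u)\ge\mathbb E\sqrt{V/2}\ge|u|/2$.

By symmetrisation and contraction (Ledoux and Talagrand, 1991, Chapters 4 and 6),
$$\mathbb E\sup_{|u|\le1}|h(u)-\mathbb Eh(u)|\le C(kn\,\mathbb E\ell_1^2)^{1/2}\le C\sqrt{k/n}.$$
Therefore, uniformly on $H$,
$$h(u)=(1+o_P(1))\tfrac k2\,\mathbb E\ell_1\,\nu(u).\tag{4.4}$$
If $\kappa=\infty$, then w.h.p. $\mathcal Z$ contains a ball of radius $ck/n$ about zero, while $|Y|=O_P(\sqrt{nk})=o_P(k/n)$. This proves part 2 in that case.

Now let $\kappa<\infty$. Then $n\to\infty$, and by Lemma 4.3 we may replace $Y$ with $\sigma G$. In particular $|Y|\sim\sqrt{(1-2/\pi)nk}$ in probability. By the central limit theorem for sampling without replacement (Hájek, 1960) and bounded second moments,
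$$\nu(u)=(\sqrt{2/\pi}+o(1))|u|\quad\text{uniformly for }\|u\|_\infty\le n^{-1/4}|u|.\tag{4.5}$$
For these vectors, (4.4) reads $h(u)\sim(k/n)|u|$. The radii $k/n$ and $|Y|$ agree to leading order exactly when $\kappa=1-2/\pi$.

**Inside the zonotope.** Suppose $\kappa>1-2/\pi$. Sort the coordinates of $Y$ and divide them into consecutive blocks with sizes between $\sqrt n$ and $3\sqrt n$. Write $u'$ for the vector obtained by averaging $u$ over each block. Then
$$|Y-Y'|^2\le C\sqrt n\,\|Y\|_\infty^2=o_P(|Y|^2).$$
Every $u'$ satisfies the condition in (4.5). Also $\nu(u')\le\nu(u)$, because $u'$ is an average of permutations of $u$. Uniformly over $u\in H$, it follows that
$$\langle Y,u\rangle\le|Y||u'|+|Y-Y'||u|\le(\sqrt{\pi/2}+o_P(1))|Y|\,\nu(u).$$
By (4.4), w.h.p. this is less than $h(u)$ for all $u\ne0$. So $Y$ is interior to $\mathcal Z$, proving part 2.

**Outside the zonotope.** Suppose $\kappa<1-2/\pi$, and put $r=Y-z$. The vector $Y$ satisfies the condition in (4.5) w.h.p. Hence, for some fixed $\delta>0$, w.h.p.
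$$|r|\ge|Y|-h(Y/|Y|)\ge\delta\sigma\sqrt n.$$

Suppose (4.3) contains a segment, with direction $v$. Whenever $v_j\ne0$, the coordinate $t_j$ is interior at the midpoint, so optimality gives $\langle s_j,r\rangle=0$. Extend the segment as far as possible. At an endpoint, one such coordinate has $t_j=\pm\ell_j/2$.

Let $\mathcal Z_j$ be the zonotope with generator $j$ removed, and let $r_j$ be its residual map. Since $z\in\mathcal Z_j+t_js_j\subseteq\mathcal Z$, we have $r=r_j(Y-t_js_j)$. Thus for some $j$ and some sign,
$$\langle s_j,r_j(Y\mp\ell_js_j/2)\rangle=0,\qquad|r_j(Y\mp\ell_js_j/2)|\ge\delta\sigma\sqrt n.$$

W.h.p. all $\ell_j\le1$, and then the shift has norm at most $\sigma$. We remove it using (T2). As $s_j$ is independent of $\mathcal Z_j$ and $G$, Lemma 4.4 applies to $\mathcal Z_j/\sigma$ with $x=\delta^2n$. The probability of non-uniqueness is therefore at most
$$o(1)+2k\sqrt e\,\big(e^{-\delta^2n/5}+n2^{-\delta^2n/4}\big)^{1/2}.$$
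This tends to zero because $k=O(n^3)$. ∎

### 4.3 Large samples

We now let $k<n^{5/2}$, with either parity of $n$, and prove that the mean is unique w.h.p. Let $J(\theta)$ be the set of columns $j$ in which $\theta_j$ differs from every entry, and put $m=\lfloor n/\log^2n\rfloor$. The following lemma is proved in Appendix A.

**Lemma 4.5.** *Suppose $m\le k<n^{5/2}$ and fix $L\ge1$. W.h.p., for every mean $\theta\in(-L,L)^k$, the vectors $s_j(\theta)$ with $j\in J(\theta)$ span a space of dimension less than $m$.*

*End of the proof of Theorem 4.1.* Suppose the mean is not unique. Take $\theta\in\operatorname{relint}\mathcal M$ and $v\ne0$ parallel to $\mathcal M$. Each $d_i$ is locally constant along $v$, so each of its convex summands is locally affine along $v$. Hence $v$ is supported on $J(\theta)$, and $\sum_jv_js_j(\theta)=0$.

By optimality, $\theta_j$ is a weighted median of column $j$ with weights $d_i$. W.h.p. $\sum_id_i\ge c_1nk$ and $\sum_id_i^2\le f(0)\le nk^2$. By Cauchy–Schwarz, each of the sets $\{i:X_{ij}\ge\theta_j\}$ and $\{i:X_{ij}\le\theta_j\}$ then has at least $c_2n$ elements, where $c_2=c_1^2/4$. Binomial tail bounds show that w.h.p. $\theta\in(-L,L)^k$, for a large constant $L$.

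For $j\in J(\theta)$, the vector $s_j(\theta)$ marks the $p_j$ largest entries of column $j$, for some $p_j\in[c_2n,(1-c_2)n]$. For fixed columns and fixed $p_j$, these vectors are independent, and each is uniform on a set of at least $e^{cn}$ sign vectors. By (T1), the probability that some choice of at most $m$ of them is linearly dependent is at most
$$m(kn)^m2^me^{-cn}\to0.$$

So w.h.p. the dependence above requires $k>m$ and a span of dimension at least $m$. Lemma 4.5 rules this out. ∎

## 5 A Uniqueness Bound for All Norms

Proposition 3.8 shows that a polynomial bound for all norms needs some relation between the norm and the data. In this section, we use the densities
$$x\longmapsto\text{const}\cdot e^{-\|x-\theta_*\|^2/2},\qquad\theta_*\in\mathbb R^k,\tag{5.1}$$
for which $\mathcal M$ is exactly the set of maximum likelihood estimates of $\theta_*$.

**Theorem 5.1.** *Let $k,n\ge2$. For any norm on $\mathbb R^k$, an independent sample from (5.1) satisfies*
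$$\mathbb P(\text{the mean is not unique})\le(10nk)^{4k}\,(1-1/k)^n.$$
*In particular, $n\ge20k^2\log k$ gives uniqueness w.h.p., uniformly over all norms. For the $\ell_\infty$ norm and fixed $k$, the probability equals $(1-1/k)^{n+o(n)}$ as $n\to\infty$.*

Take $\theta_*=0$, and let $\mu$ be the law (5.1). Under $\mu$, the squared norm has the $\chi^2_k$ distribution. For a unit vector $v$, write $\|x\|_v=\min_t\|x+tv\|$.

When $\delta=0$, the next lemma is the hyperplane case of the subspace concentration inequality for cone-volume measures (Henk, Schürmann and Wills, 2005; He, Leng and Li, 2006; Böröczky et al., 2013). We give a direct proof of the approximate form that we need.

**Lemma 5.2.** *For $0\le\delta<1$,*
$$\mu\{x:\|x\|_v\ge(1-\delta)\|x\|\}\le\frac{1-1/k}{1-\delta}.$$

*Proof.* The event is a cone, and $\mu$ is a mixture of uniform laws on dilates of the unit ball $B$. We may therefore use a uniform point $U\in B$.

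Fix a line parallel to $v$ on which $\|\cdot\|_v=\rho<1$. Let $L(r)$ be the length of its intersection with $rB$, measured in multiples of $v$. For $\rho\le r\le1$, the triangle inequality gives $L(r)\le2r$ and $L(1)\ge L(r)+2(1-r)$. Hence $L(r)/L(1)\le r$. On this line the event corresponds to $r=\min\{1,\rho/(1-\delta)\}$, so its probability is at most $\mathbb E\|U\|_v/(1-\delta)$.

The image of $U$ in $\mathbb R^k/\mathbb Rv$ has an even concave density on the unit ball of $\|\cdot\|_v$. This density is non-increasing along rays. So $\mathbb E\|U\|_v$ is at most its value for the uniform law on that ball, which is $(k-1)/k$. ∎

*Proof of Theorem 5.1.* Chernoff's bound gives $\mathbb P(f(0)>4nk)\le(4e^{-3})^{nk/2}\le(1-1/k)^n$. Assume $f(0)\le4nk$, so that all means lie in $4\sqrt k\,B$.

Put $\eta=1/(4n^2\sqrt k)$. Choose $\eta$-nets of $4\sqrt k\,B$ and of the unit sphere, with at most $(33n^2k)^k$ and $(9n^2\sqrt k)^k$ points respectively.

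Suppose there are two means. Let $\hat\theta$ be their midpoint and $v$ the unit direction between them. By Lemma 2.1 and convexity, $\|X_i-\hat\theta\|_v=\|X_i-\hat\theta\|$ for every $i$.

Let $\theta$ and $w$ be net points close to $\hat\theta$ and $v$. For $x=X_i-\theta$ we have $\|x\|_v\ge\|x\|-2\eta$. The minimiser defining $\|x\|_w$ has $|t|\le2\|x\|$, so $\|x\|_w\ge\|x\|_v-2\eta\|x\|$. Thus every $X_i-\theta$ lies in
$$A_w=\{\|x\|_w\ge(1-1/n)\|x\|\}\cup\{\|x\|\le1/n\}.$$
By Lemma 5.2 and $\mathbb P(\chi^2_k\le n^{-2})\le n^{-2}/2$, we have $\mu(A_w)^n\le7(1-1/k)^n$.

We also have $f(\theta)^{1/2}\le f(0)^{1/2}+\eta\sqrt n$, and hence $f(\theta)\le f(0)+2$. On this event, the joint density of the sample is at most $e$ times the joint density with centre $\theta$. Each pair $(\theta,w)$ therefore contributes probability at most $e\,\mu(A_w)^n$. Summing over both nets proves the bound.

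For the $\ell_\infty$ lower bound, write $X_i=(y_i,t_i)\in\mathbb R^{k-1}\times\mathbb R$. Condition on $|t_i|<\|y_i\|_\infty-\delta$ for all $i$. This event has probability $a_\delta^n$, where $a_\delta\to1-1/k$ as $\delta\to0$.

The conditional law of $y_i$ is symmetric, with support $\{\|y\|_\infty\ge\delta\}$. If $\theta$ is a population mean, so is $-\theta$. These two points are equidistant from every point of the support [TMM, Section 3], which forces $\theta=0$.

By consistency (Bhattacharya and Patrangenaru, 2003, Theorem 2.3), the sample means of the $y_i$ have norm less than $\delta$ with conditional probability tending to one. The last column is then free by Lemma 3.5. Letting $n\to\infty$ and then $\delta\to0$ completes the proof. ∎

## 6 Discussion

We have determined, to leading order, how many Gaussian samples make the Fréchet mean unique for the $\ell_1$, $\ell_\infty$ and tropical norms. The results give asymptotic counterparts to the numerical observations of [TMM]: parity matters for the $\ell_1$ norm, and uniqueness arrives well after the best-case threshold for the other two. Several questions remain.

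**The worst norm.** The exponential rate in Theorem 5.1 is optimal, but we have not shown that the sample size $k^2\log k$ is. We expect $O(k\log k)$ samples to suffice for every norm under (5.1). Our argument loses a factor of $k$ in the union bounds over centres and directions.

**Critical windows.** Theorems 3.1 and 4.1 do not describe the probability of uniqueness at the transition itself. For the $\ell_\infty$ and tropical norms, the analogy with coupon collecting suggests a Poisson limit for $\dim\mathcal M$.

**Phylogenetic data.** Theorem 3.1 and Proposition 3.8 show that two natural Gaussian models for the tropical norm require nearly linear and exponential sample sizes, respectively. Tree data lie on a lower-dimensional fan and have dependent coordinates. Finding their threshold will require a replacement for the independence of columns used here.

## References

Bhattacharya, R. and Patrangenaru, V. (2003). Large sample theory of intrinsic and extrinsic sample means on manifolds I. *Ann. Statist.* 31.

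Bobkov, S. G., Chistyakov, G. P. and Götze, F. (2014). Berry–Esseen bounds in the entropic central limit theorem. *Probab. Theory Related Fields* 159. arXiv:1105.4119.

Böröczky, K. J., Lutwak, E., Yang, D. and Zhang, G. (2013). The logarithmic Minkowski problem. *J. Amer. Math. Soc.* 26.

Candès, E. J. and Sur, P. (2020). The phase transition for the existence of the maximum likelihood estimate in high-dimensional logistic regression. *Ann. Statist.* 48.

Comăneci, A. and Joswig, M. (2022). Tropical medians by transportation. arXiv:2205.00036.

Erdős, P. and Rényi, A. (1959). On random graphs I. *Publ. Math. Debrecen* 6.

Ferry, K., Lin, B., Améndola, C., Monod, A. and Yoshida, R. (2025). Tropical Fréchet means: a polyhedral approach to exact optimization. arXiv:2502.05322.

Fréchet, M. (1948). Les éléments aléatoires de nature quelconque dans un espace distancié. *Ann. Inst. H. Poincaré* 10.

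Gärtner, B. and Welzl, E. (2001). A simple sampling lemma: analysis and applications in geometric optimization. *Discrete Comput. Geom.* 25.

Hájek, J. (1960). Limiting distributions in simple random sampling from a finite population. *Publ. Math. Inst. Hungar. Acad. Sci.* 5.

Harris, T. E. (1960). A lower bound for the critical probability in a certain percolation process. *Proc. Cambridge Philos. Soc.* 56.

He, B., Leng, G. and Li, K. (2006). Projection problems for symmetric polytopes. *Adv. Math.* 207.

Henk, M., Schürmann, A. and Wills, J. M. (2005). Ehrhart polynomials and successive minima. *Mathematika* 52.

Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces*. Springer.

Lin, B. and Yoshida, R. (2018). Tropical Fermat–Weber points. *SIAM J. Discrete Math.* 32.

McCoy, M. B. and Tropp, J. A. (2014). From Steiner formulas for cones to concentration of intrinsic volumes. *Discrete Comput. Geom.* 51.

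Meyer, M. and Woodroofe, M. (2000). On the degrees of freedom in shape-restricted regression. *Ann. Statist.* 28.

Odlyzko, A. M. (1988). On subspaces spanned by random selections of ±1 vectors. *J. Combin. Theory Ser. A* 47.

Sturm, K.-T. (2003). Probability measures on metric spaces of nonpositive curvature. *Contemp. Math.* 338.

Szarek, S. J. (1976). On the best constants in the Khinchin inequality. *Studia Math.* 58.

[TMM] Talbut, R., McCormack, A. and Monod, A. (2026). On the uniqueness of Fréchet means for polytope norms. arXiv:2603.15785.

## Appendix A: Proofs of the Technical Lemmas

### Proof of Lemma 3.7

The two ranges are independent, so we bound their exponential moments separately. Put $r=k-s$. For an integer $a\ge2$ define $b_a$ by $\bar\Phi(b_a)=1/a$, and set $b_1=0$.

Normalise $\theta$ to have sum zero on $K$. By (3.2) with $r$ columns,
$$\operatorname{ran}_K(Z-\theta)^2\ge4b_r^2+4(\xi^++\xi^-).$$
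Cauchy–Schwarz, (3.1) and the bounded exponential moments of $-\xi$ give
$$\mathbb Ee^{-\operatorname{ran}_K(Z-\theta)^2/5}\le Ce^{-4b_r^2/5}.$$

Let $U^\pm$ be the positive part of $\max_{j\in S}\pm Z_j$. Then $\operatorname{ran}_S(Z)^2\le2(U^+)^2+2(U^-)^2$. As $U^+$ is increasing in $Z$ and $U^-$ is decreasing, the inequality of Harris (1960) gives
$$\mathbb Ee^{\operatorname{ran}_S(Z)^2/5}\le\big(\mathbb Ee^{2(U^+)^2/5}\big)^2\le Ce^{4b_s^2/5}.$$
The last step uses $\mathbb P(U^+>x)\le s\bar\Phi(x)\le e^{-(x^2-b_s^2)/2}$ for $x\ge b_s$.

Finally, the Gaussian hazard rate is at most $x+1$ for $x\ge0$, so
$$\log(r/s)\le\log2+\int_{b_s}^{b_r}(x+1)\,dx\le C+\tfrac23(b_r^2-b_s^2).$$
The product of the two moments is therefore at most $C(s/r)^{6/5}$, and $r\ge k/2$. ∎

### Proof of Lemma 4.3

In each column, condition on $s_j$, on the two middle values $\alpha_j<\beta_j$, and on the rows in which they occur. The other entries are then independent Gaussians, truncated to $(-\infty,\alpha_j)$ or $(\beta_j,\infty)$.

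Let $\mu_{ij}$ and $v_{ij}$ be the conditional mean and variance of $|X_{ij}-\theta_j^0|$. These pairs are independent across columns and exchangeable across rows. We have $0\le v_{ij}\le1$ and $\mathbb Ev_{ij}\to1-2/\pi$.

Put $\sigma^2=k\,\mathbb Ev_{11}$, $\sigma_i^2=\sum_jv_{ij}$ and $\mu_i=\sum_j\mu_{ij}$. Then
$$\mathbb E\sum_i(\sigma_i^2/\sigma^2-1)^2\le nk/\sigma^4\to0.\tag{A.1}$$
The coordinates of $d(\theta^0)$ are conditionally independent. By (T3), their joint law is within $O_P(n/\sqrt k)=o_P(1)$ in total variation of $N(\mu,\operatorname{diag}(\sigma_i^2))$. By (A.1) and Pinsker's inequality, replacing each $\sigma_i$ with $\sigma$ costs a further $o_P(1)$. So the conditional law of $Y$ is within $o_P(1)$ of that of $P\mu+\sigma G$.

Apart from the two middle rows, $\mu_{ij}=\sqrt{2/\pi}+O(|\alpha_j|+|\beta_j|)$. In those two rows, $\mu_{ij}=\ell_j/2$. Since $\mathbb E(\alpha_j^2+\beta_j^2)=O(1/n)$, we get $\mathbb E|P\mu_{\cdot j}|^2=O(1)$.

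The vectors $P\mu_{\cdot j}$ are independent and centred, so $|P\mu|/\sigma=O_P(1)$. Applying (T2) conditionally on the event $|P\mu|\le L\sigma$, and then letting $L\to\infty$, proves the lemma. ∎

### Proof of Lemma 4.5

We bound the span by the dimension of a face of a polyhedron. We then estimate that dimension by integration by parts, following the degrees-of-freedom calculation of Meyer and Woodroofe (2000).

**Reduction to a projection.** Clip every entry to $[-L,L]$, obtaining a matrix $\tilde X$. Put
$$e_{ij}=(|X_{ij}|-L)_+,\qquad a_i=\sum_je_{ij},\qquad g_i(\theta)=\|\tilde X_i-\theta\|_1.$$
On the cube $[-L,L]^k$ we have $d(\theta)=a+g(\theta)$.

Define the convex polyhedron $Q=g([-L,L]^k)+\mathbb R^n_{\ge0}$, and let $z(a)$ be its nearest point to $-a$. Then $z(a)=g(\theta)$ for every minimiser $\theta$ of $f$ over the cube.

For almost every $a$, the derivative of $z$ is $-\Pi$. Here $\Pi$ is the orthogonal projection onto the directions of the smallest face of $Q$ containing $z(a)$. At a mean $\theta$ in the open cube,
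$$g(\theta+v)=g(\theta)-\sum_jv_js_j(\theta)$$
for all small $v$ supported on $J(\theta)$. The span in the lemma thus has dimension at most $\operatorname{tr}\Pi$.

**A typical event.** Since $m\le k<n^{5/2}$, the following hold with probability $1-O(n^{-20})$:

- $\min_ia_i\ge c_3k$, for a constant $c_3>0$;
- the middle entries of all columns lie in $(-L,L)$;
- every subinterval of $[-L,L]$ of length $(\log^2n)/n$ contains an entry of every column.

Call this event $E$. Let $z^0$ be the value of $g$ at the coordinatewise median of $\tilde X$. We claim that
$$\mathbb E|z-z^0|^2=O(kn^{4/5}).\tag{A.2}$$
The complement of $E$ contributes $o(1)$, because $|z-z^0|^2\le n(2Lk)^2$.

On $E$, put $w=d(\theta^0)=a+z^0$, and let $\theta$ minimise $f$ over the cube. Since $d(\theta)$ is the point of least norm in $a+Q$,
$$|z-z^0|^2\le\langle w,w-d(\theta)\rangle=\sum_j\big(\varphi_j(\theta_j^0)-\varphi_j(\theta_j)\big),\qquad\varphi_j(t)=\sum_iw_i|X_{ij}-t|.$$
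The convex function $\varphi_j$ has a subgradient at $\theta_j^0$ of absolute value $y_j=|\langle Y,s_j\rangle|$. Its slope changes by at least $2c_3k$ at each entry of the column. The spacing bound in $E$ therefore gives
$$\varphi_j(\theta_j^0)-\varphi_j(\theta_j)\le Cy_j(1+y_j/k)\,\frac{\log^2n}n.$$
By (4.2), the expectation of the sum of these bounds is at most $C\log^2n\,(k\sqrt{1+k/n}+k+n)$. This proves (A.2).

**Integration by parts.** Condition on $\tilde X$, which determines $Q$ and $z^0$. We restrict to the event that each row has a clipped entry. This event contains $E$, and on it $a$ has a conditional density.

The non-zero $e_{ij}$ are conditionally independent, with density proportional to $e^{-(x+L)^2/2}$ on $(0,\infty)$. Such a variable $e$ satisfies
$$\mathbb E[e\,\psi'(e)]=\mathbb E[(e(e+L)-1)\psi(e)]$$
for bounded Lipschitz $\psi$.

Let $\Psi_i$ be the sum of $e_{ij}(e_{ij}+L)-1$ over the clipped entries of row $i$. The summands are conditionally centred, so $\mathbb E|\Psi|^2\le Cnk$. Apply the identity to $z_i-z_i^0$ and sum over all clipped entries. As $\Pi_{ii}\ge0$, Cauchy–Schwarz and (A.2) give
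$$c_3k\,\mathbb E[\mathbf 1_E\operatorname{tr}\Pi]\le\mathbb E\big[|\Psi|\,|z-z^0|\big]\le Ckn^{9/10}.$$
By Markov's inequality, $\mathbb P(\operatorname{tr}\Pi\ge m)\le\mathbb P(E^c)+Cn^{9/10}/m\to0$. ∎
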